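\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\mO}{\mathcal O}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mT}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\W}{\textstyle\bigwedge\nolimits}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\oH}{H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
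\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Ext-groups and Kuranishi spaces of Schur functors]{Ext-groups and Kuranishi spaces of Schur functors on the Fano variety of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mQ$ be the tautological quotient bundle on the Fano variety of lines of an arbitrary smooth cubic fourfold. We prove that every Schur functor of $\mQ$ is slope stable, and we compute all its Ext-groups. The first one has dimension $0$, $20$ or $40$, as conjectured by Fatighenti and Onorati. We also determine all the Kuranishi spaces. Up to twist, exactly two of the non-rigid bundles are unobstructed, and the others are isolated non-reduced points of length $21$, $231$ or $441$. The same results hold on a general Debarre--Voisin fourfold.
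\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

On a K3 surface the deformations of a stable bundle are unobstructed, and their number can be read off from the Chern character. On irreducible holomorphic symplectic manifolds of higher dimension, the natural counterparts of these bundles are Verbitsky's projectively hyperholomorphic bundles \cite{Ver} and O'Grady's modular sheaves \cite{OG22}. On a fourfold $X$ of type $\operatorname{K3}^{[2]}$, a bundle $E$ is \emph{modular} when
\[ \Delta(E)=c_1(E)^2-2\rk(E)\ch_2(E) \]
is a multiple of $c_2(X)$. For such a bundle Riemann--Roch no longer determines $\Ext^1(E,E)$, and smoothness is no longer automatic.

A large supply of examples lives on the Fano variety of lines $X\subset\Gr(2,V_6)$ of a cubic fourfold. For a general cubic, the rank four quotient bundle $\mQ$ is modular, stable and rigid \cite{OG22}. Fatighenti \cite{Fat} found that $\W^2\mQ$ and $\Sigma_{(2,1,1,0)}\mQ$ have a $20$-dimensional $\Ext^1$-group. Fatighenti and Onorati \cite{FO} then studied all the Schur functors $\Sigma_\lambda\mQ$ for a very general cubic, and showed that they are modular and polystable (see \cite{DFO} for a generalisation). For a partition $\lambda=(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$ let
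\[ m(\lambda)\in\{0,1,2\} \]
be the number of true statements among ``$\lambda_2>\lambda_3$'' and ``$\lambda_1>\lambda_2$ and $\lambda_3>\lambda_4$''. By \cite[Theorem~C]{FO}, the group $\Ext^1(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)$ contains $m(\lambda)$ copies of $\W^3V_6^\vee$. Up to twists and duals, that theorem also gives equality for five one-parameter series and finitely many further partitions, and simplicity when $\lambda_2-\lambda_4\leq3$. Conjecture~A of \cite{FO} predicts simplicity and equality for every $\lambda$ and every smooth cubic. Our first result proves it.

\begin{theorem}\label{thmA}
Let $X\subset\Gr(2,V_6)$ be the Fano variety of lines of any smooth cubic fourfold, and let $\lambda=(\lambda_1,\lambda_2,\lambda_3,\lambda_4)$ be any partition. Then $\Sigma_\lambda\mQ$ is simple and slope stable for the Pl\"ucker polarisation, and
\[ \Ext^1(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)\cong\bigl(\W^3V_6^\vee\bigr)^{\oplus m(\lambda)}. \]
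Moreover
\[ \dim\Ext^2(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)=\frac{91\mathsf e_2^2-60\mathsf e_4+920\mathsf e_2+2365}{200}\,\rk(\Sigma_\lambda\mQ)^2-2+40\,m(\lambda), \]
where $\mathsf e_k$ is the $k$-th elementary symmetric function of the four numbers $y_i=\lambda_i+\frac52-i-\frac{|\lambda|}4$.
\end{theorem}

Serre duality gives the remaining Ext-groups.
\medskip

Conjecture~B of \cite{FO} predicts that the Kuranishi space $\Def(\Sigma_\lambda\mQ)$ is always smooth. Our second result determines this space for every $\lambda$, and shows that the conjecture fails for all but two of the non-rigid bundles. Twisting by a line bundle, we may take $\lambda_4=0$. Put
\[ T=\Spec\CC[x_1,\dots,x_{20}]/(x_ix_j),\qquad T'=\Spec\CC[x_1,\dots,x_{20},z_1,\dots,z_{20}]/(x_ix_j,\ z_iz_j,\ x_iz_j+x_jz_i), \]
where $1\leq i,j\leq20$.

\begin{theorem}\label{thmB}
Let $X$ be as in Theorem~\ref{thmA} and let $\lambda_4=0$. Then $\Def(\Sigma_\lambda\mQ)$ is
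\begin{enumerate}
\item a reduced point, if $m(\lambda)=0$;
\item smooth of dimension $20$, if $\lambda=(1,1,0,0)$ or $\lambda=(2,1,1,0)$;
\item the scheme $T$, of length $21$, for every other $\lambda$ with $m(\lambda)=1$;
\item the scheme $T\times T$, of length $441$, if $\lambda=(3,2,1,0)$;
\item the scheme $T'$, of length $231$, for every other $\lambda$ with $m(\lambda)=2$.
\end{enumerate}
\end{theorem}

In particular all the bundles with a $40$-dimensional $\Ext^1$-group are isolated in their moduli spaces. The two smooth cases were studied before in \cite{Fat,FO}, and the moduli of $\W^2\mQ$ in \cite{OG26}. The first obstructed stable hyperholomorphic bundle, the tangent bundle of a generalised Kummer fourfold, was found by Bottini \cite{Bot}.
\medskip

Frassineti and Tufo \cite{FT} computed the Ext-groups of finitely many Schur functors of the quotient bundle on a Debarre--Voisin fourfold. They expect the answer to agree with the cubic case for all $\lambda$. Our third result confirms this, and covers all the rank four bundles of \cite[Theorem~1.4]{OG22}.

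\begin{theorem}\label{thmC}
Let $e\equiv6\pmod{16}$ be positive, and let $(X,h)$ be a general polarised fourfold of type $\operatorname{K3}^{[2]}$ with $h$ of square $e$ and divisibility $2$. Let $\mQ$ be the unique slope stable bundle of rank $4$ on $X$ with $c_1(\mQ)=h$ and $\Delta(\mQ)=c_2(X)$. Then Theorems~\ref{thmA} and~\ref{thmB} hold for $(X,h,\mQ)$ and all $\lambda$, with $\CC^{20}$ in place of $\W^3V_6^\vee$. For $e=22$ this applies to the quotient bundle on a general Debarre--Voisin fourfold.
\end{theorem}

The computations in \cite{FO,FT} use the Koszul spectral sequence, whose differentials are hard to control for large $\lambda$. We work instead on the Hilbert square of a K3 surface, with the bundle $F[2]$ of \cite{DHOV,OG22} built from a rigid bundle $F$ of rank two. O'Grady used this model to study $\W^2\mQ$ in \cite{OG26}. Every Schur functor of $F[2]$ is a modification along the diagonal of a bundle on the square of the surface. We show that the modification kills the first cohomology for all irreducible representations of $\PGL_4$ but one. Verbitsky's twistor theory carries the result to every smooth cubic. The obstructions then reduce to a computation of commutators in representations of $\mathfrak{so}_6$.
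\medskip

{\bf Plan of the paper.} Section~\ref{sec:prel} fixes the notation and isolates a cohomological property $(*)$ from which the theorems follow. Section~\ref{sec:hilb} proves $(*)$ for $F[2]$, and Section~\ref{sec:def} shows that it is invariant under deformation. Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

\section{Preliminaries}\label{sec:prel}

\subsection{Representations of $\PGL_4$}\label{sec:reps}
Let $V=\CC^4$ and $G=\PGL(V)$. The irreducible representations of $G$ are the Schur modules $\Sigma_\mu V$ with $\mu_1\geq\dots\geq\mu_4$ and $\sum\mu_i=0$. Three of them play a special role:
\[ \fg=\Sigma_{(1,0,0,-1)}V,\qquad A=\Sigma_{(1,1,-1,-1)}V,\qquad B=\Sigma_{(2,1,-1,-2)}V. \]
Their dimensions are $15$, $20$ and $175$. Under the isomorphism $\fg=\fsl_4\cong\mathfrak{so}_6$ we have $\fsl_6=\fg\oplus A$. Moreover $\W^2A=\fg\oplus B$, where $B$ is the kernel of the bracket $\W^2A\to\fg$.

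We need explicit bases. Index the basis of $\CC^6$ by $1,2,3,-3,-2,-1$, let $E_{ij}$ be the elementary matrices, and let $\ft\subset\mathfrak{so}_6$ be the diagonal Cartan subalgebra. The weights $\eps_1,\eps_2,\eps_3$ are orthonormal, and $\eps_{-i}=-\eps_i$. For a positive root $\nu=\eps_i-\eps_j$, with $0<i<|j|$, and for $k=1,2,3$, put
\[ e_\nu=E_{ij}-E_{-j,-i}\in\fg,\qquad s_\nu=E_{ij}+E_{-j,-i}\in A,\qquad s_{2\eps_k}=\sqrt2\,E_{k,-k}\in A. \]
Define $e_{-\nu}$ and $s_{-\nu}$ as the transposed matrices. The $s_\nu$ are orthonormal for $\langle p,q\rangle=\frac12\operatorname{tr}(pq^t)$, and $[s_\nu,s_{-\nu}]\in\ft$ is the element dual to $\nu$. The zero weight space $A^\ft$ consists of the traceless matrices $x=\operatorname{diag}(x_1,x_2,x_3,x_3,x_2,x_1)$, and
\begin{equation}\label{eq:xe}
[x,e_\nu]=(x_i-x_j)s_\nu\qquad\text{for }\nu=\eps_i\pm\eps_j,\ 0<i<j.
\end{equation}

The simple roots are $\beta=\eps_1-\eps_2$, $\gamma=\eps_2-\eps_3$ and $\gamma'=\eps_2+\eps_3$. For a partition $\lambda$, the highest weight of $V_\lambda=\Sigma_\lambda V$ has coordinates
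\[ a=(\lambda,\gamma)=\lambda_1-\lambda_2,\qquad b=(\lambda,\beta)=\lambda_2-\lambda_3,\qquad c=(\lambda,\gamma')=\lambda_3-\lambda_4. \]
Fix a highest weight vector $v\in V_\lambda$. Let $(\,,)$ be the symmetric form on $V_\lambda$ with $(v,v)=1$ for which $e_\nu$ and $e_{-\nu}$ are adjoint. We use the following result of Parthasarathy, Ranga Rao and Varadarajan \cite[\S2]{PRV}. For every representation $W$, the map
\begin{equation}\label{eq:PRV}
\Hom_G(W,\End V_\lambda)\longrightarrow (W^\vee)^\ft,\qquad \varphi\longmapsto\bigl(s\mapsto(v,\varphi(s)v)\bigr)
\end{equation}
is injective. Its image consists of the vectors killed by $e_\alpha^{(\lambda,\alpha)+1}$ for all simple roots $\alpha$.

Put $M=\Hom_G(A,\End V_\lambda)$. For $\varphi\in M$ define $x(\varphi)\in A^\ft$ by $\varphi(s)v=\langle x(\varphi),s\rangle v$ for $s\in A^\ft$. We get two linear forms on $M$,
\[ u=x_1-x_2\qquad\text{and}\qquad w=x_2-x_3. \]

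\begin{lemma}\label{lem:M}
The map $\varphi\mapsto x(\varphi)$ identifies $M$ with the subspace of $A^\ft$ defined by $u=0$ if $b=0$ and by $w=0$ if $ac=0$. In particular $\dim M=m(\lambda)$.
\end{lemma}
\begin{proof}
Twice a root is never a weight of $A$. So only the simple roots with $(\lambda,\alpha)=0$ impose a condition in \eqref{eq:PRV}, and \eqref{eq:xe} computes it.
\end{proof}

\subsection{Associated bundles}
Let $\mQ$ be a bundle of rank $4$ on a fourfold $X$ of type $\operatorname{K3}^{[2]}$. A representation $W$ of $G$ gives a bundle $W(\mQ)$, which depends only on $\PP(\mQ)$. We have
\begin{equation}\label{eq:ext}
\Ext^i(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)=\bigoplus_{W\text{ irreducible}}\oH^i(X,W(\mQ))\otimes\Hom_G(W,\End V_\lambda).
\end{equation}
Put $H=\oH^1(X,A(\mQ))$. Classes of degree one anticommute, so the cup product gives a map
\begin{equation}\label{eq:cup}
\Sym^2H\longrightarrow\oH^2\bigl(X,(\W^2A)(\mQ)\bigr).
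\end{equation}

\begin{definition}
The pair $(X,\mQ)$ is \emph{admissible} if $\mQ$ is slope stable for some K\"ahler class, $\Delta(\mQ)=c_2(X)$, and $\fg(\mQ)$ is acyclic. The pair \emph{has property} $(*)$ if the following hold.
\begin{enumerate}
\item For every non-trivial irreducible $W$ we have $\oH^0(X,W(\mQ))=0$. For every irreducible $W\not\cong A$ we have $\oH^1(X,W(\mQ))=0$. Finally $\dim H=20$.
\item The map \eqref{eq:cup} is injective.
\end{enumerate}
\end{definition}

\subsection{The Fano variety of lines}
Let $X\subset\Gr(2,V_6)$ be the Fano variety of lines of a smooth cubic fourfold $Y$. Denote by $\mU$ and $\mQ$ the tautological bundles, by $h$ the Pl\"ucker class and by $q$ the Beauville--Bogomolov--Fujiki form. Then $q(h)=6$ and $q(h,\oH^2(X,\ZZ))=2\ZZ$ by \cite{BD}, and $\Delta(\mQ)=c_2(X)$ by \cite[\S2.1]{OG22}. The next computation is due to Fatighenti \cite{Fat}. We repeat it to show that no generality is needed.

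\begin{lemma}\label{lem:bott}
The bundle $\fg(\mQ)$ is acyclic, $H\cong\W^3V_6^\vee$, and $\chi(A(\mQ))=-39$.
\end{lemma}
\begin{proof}
The terms $\W^p\Sym^3\mU$ of the Koszul resolution of $\mO_X$, for $p=0,\dots,4$, are sums of the $\Sigma_\kappa\mU$ with
\[ \kappa=(0,0);\quad(3,0);\quad(5,1),(3,3);\quad(6,3);\quad(6,6). \]
By Bott's theorem, $\Sigma_\mu\mQ\otimes\Sigma_\kappa\mU$ is acyclic on the Grassmannian when $(\mu_1+5,\mu_2+4,\mu_3+3,\mu_4+2,\kappa_1+1,\kappa_2)$ has a repeated entry. For $\fg$ the first four entries are $(6,4,3,1)$, and there is always a repetition. For $A$ they are $(6,5,2,1)$, and only $\kappa=(3,0),(3,3),(6,3)$ contribute. They give $\oH^2=\W^3V_6^\vee$, $\oH^4=\CC$ and $\oH^6=\W^3V_6^\vee$, in total degrees $1,2,3$. The differentials of the spectral sequence lower $p$ and raise the total degree, so they all vanish.
\end{proof}

The following lemma rewrites \cite[Proposition~6.1]{FO}.

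\begin{lemma}\label{lem:chi}
Let $\mQ$ be a rank $4$ bundle on any fourfold of type $\operatorname{K3}^{[2]}$, with $\Delta(\mQ)=c_2(X)$ and $\chi(\mQ,\mQ)=3$. Then $\chi(W(\mQ))$ depends only on $W$, and
\[ \frac{\chi(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)}{\rk(\Sigma_\lambda\mQ)^2}=\frac{91\mathsf e_2^2-60\mathsf e_4+920\mathsf e_2+2365}{200}. \]
\end{lemma}
\begin{proof}
Let $p_k$ be the power sums of the Chern roots of the formal twist $\mQ\otimes(\det\mQ)^{-1/4}$. Then $\ch W(\mQ)$ is a universal polynomial in $p_2=-c_2(X)/4$, $p_3$ and $p_4$. By Riemann--Roch, the only unknown in $\chi(W(\mQ))$ is $\int_Xp_4$, and this is determined by $\chi(\mQ,\mQ)=3$.

By the Weyl character formula, the left hand side of the formula is a symmetric polynomial of degree at most $4$ in the $y_i$. It is even, by duality. Hence it is a combination of $1,\mathsf e_2,\mathsf e_2^2,\mathsf e_4$. For $\lambda=0$, $(1,0,0,0)$, $(1,1,0,0)$, $(2,0,0,0)$, the pair $(\mathsf e_2,\mathsf e_4)$ equals $(-\frac52,\frac9{16})$, $(-\frac{35}8,\frac{189}{256})$, $(-5,4)$, $(-7,0)$. By \cite[Theorem~C]{FO} the corresponding values are $3$, $\frac3{16}$, $-1$, $\frac{48}{25}$. These four conditions determine the coefficients.
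\end{proof}

\section{The bundle $F[2]$ on a Hilbert square}\label{sec:hilb}

Let $S$ be a projective K3 surface and $F$ a slope stable bundle of rank $2$ on $S$ with $\chi(F,F)=2$. Let $D\subset S\times S$ be the diagonal, $\mI$ its ideal and $U$ its complement. Let $\sigma\colon Z\to S\times S$ be the blow-up of $D$, with exceptional divisor $E$. Let $\pi\colon Z\to S^{[2]}$ be the quotient by the involution $\iota$ that exchanges the factors. Following \cite{DHOV} and \cite[\S5]{OG22}, put
\[ F[2]=\bigl(\pi_*\sigma^*(F\boxtimes F)\bigr)^\iota. \]

\begin{thm}\label{thm:hilb}
The pair $(S^{[2]},F[2])$ has property $(*)$.
\end{thm}

The proof occupies the whole section.

\subsection{Bundles on the surface}
Let $R_l$ be the irreducible representation of $\PGL_2$ of dimension $2l+1$. For a representation $N$ of $\PGL_2$ let $N(F)$ be the associated bundle on $S$, and put $F_l=R_l(F)$. Thus $F_1$ is the bundle of traceless endomorphisms of $F$. It is acyclic, and $c_2(F_1)=6$.

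\begin{lemma}\label{lem:K3}
We have $\oH^0(S,F_l\otimes\Sym^j\Omega_S)=0$ unless $l=j=0$. For $l\geq1$ we have $\oH^2(S,F_l)=0$ and $h^1(S,F_l)=(2l+1)(l-1)(l+2)$.
\end{lemma}
\begin{proof}
Give $S$ the Ricci-flat metric in the class of the polarisation, and give $F$ its Hermite--Einstein connection. Let $\Gamma\subset\SO(3)\times\SU(2)$ be the closure of the holonomy group of $F_1\oplus\Omega_S$. It is connected, and it surjects onto $\SU(2)$. It also surjects onto $\SO(3)$: a proper closed connected subgroup of $\SO(3)$ fixes a vector, whereas $\oH^0(F_1)=0$.

If $\Gamma$ were a proper subgroup, its Lie algebra would be the graph of an isomorphism, and so $F_1\cong\Sym^2\Omega_S$. This is impossible since $c_2(\Sym^2\Omega_S)=96$. Hence $\Gamma=\SO(3)\times\SU(2)$. Holomorphic sections of Hermite--Einstein bundles of degree zero are parallel, which proves the first claim. The second follows from Serre duality and Riemann--Roch, because $c_2(F_l)=l(l+1)(2l+1)$.
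\end{proof}

In particular $\oH^0(S,N(F))$ is the space of invariants of $N$.

\subsection{Linear algebra along the diagonal}
Write $V=\CC^2\otimes\CC^2$, and let $\tau$ exchange the factors. Let
\[ K=K_1\times K_2=\PGL_2\times\PGL_2\subset G, \]
let $K_0\subset K$ be the diagonal subgroup, and put $[l,l']=R_l\boxtimes R_{l'}$. The product of the two symplectic forms is a quadratic form on $V$. The group $K$ is the image of $\SO(V)$, and $\tau$ is the reflection in the line $\W^2\CC^2$.

Grade $V$ by $V_0=\Sym^2\CC^2$ and $V_{-1}=\W^2\CC^2$. This gives a $K_0$-invariant grading $W=\bigoplus W_k$ on every representation of $G$, and $\tau$ acts on $W_k$ by $(-1)^k$. We have $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$.

For the rest of the section $W=\Sigma_\mu V$ is irreducible and non-trivial, and $n=\mu_1\geq1$. The lowest graded piece of $W$ is
\begin{equation}\label{eq:lowest}
W_{-n}=\{z\in W\mid\fg_{-1}z=0\}\cong V_{-1}^{\otimes n}\otimes\Sigma_{(\mu_2,\mu_3,\mu_4)}V_0 .
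\end{equation}
For $x\in\fsl_2$ put $x''=1\otimes x$, an element of the Lie algebra of $K_2$. Its decomposition by degree is
\[ x''=x_{-1}+\tfrac12x^D+x_1,\qquad\text{where }x^D=x\otimes1+1\otimes x. \]
The components $x_{\pm1}$ are adjoint to each other up to sign, and they do not both vanish if $x\neq0$. Hence $x\mapsto x_{-1}$ is an isomorphism $\fsl_2\to\fg_{-1}$.

\begin{lemma}\label{lem:linear}
The following hold.
\begin{enumerate}
\item Every non-zero $K$-submodule of $W$ has non-zero projection to $W_{-n}$.
\item If $z\in W_{\geq2}$ is $K_0$-invariant and lies in the $[1,1]$-isotypic component of $W$, then $z=0$.
\item Let $L$ be the space of vectors $z\in W_{<0}$ that are fixed by $K_0$ and $\tau$ and satisfy $x''z\in W_{\geq-1}$ for all $x\in\fsl_2$. Then $\dim L\leq\dim W^{K,\tau}$.
\item If $n\geq2$, then $K_0$ acts trivially on the kernel of the projection $W^{K_2}\to\bigoplus_{k<0,\ k\text{ even}}W_k$.
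\item If $n=1$ and $W\not\cong A$, then $W$ contains no $[l,0]$ with $l\geq2$. Moreover $A=[2,0]\oplus[0,2]\oplus[1,1]\oplus[0,0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $k$ be the least degree in which some vector $z$ of the submodule has a non-zero component $z_k$. Then $x_{-1}z_k=(x''z)_{k-1}=0$ for all $x$. So $k=-n$ by \eqref{eq:lowest}.

(2) The vector $z$ is the image of the identity under a $K$-map $[1,1]=\End(R_1)\to W$. The space $\End(R_1)$ is spanned by products of at most two elements of $\fsl_2$. So the image of the map is spanned by the vectors $z$, $x''z$ and $y''x''z$, which lie in $W_{\geq0}$. By (1) the image is zero.

(3) Let $0\neq z\in L$, with lowest non-zero component $z_k$. Then $k$ is even, so $k\leq-2$. Hence $x_{-1}z_k=(x''z)_{k-1}=0$ and $k=-n$. Thus $L$ embeds in the space of invariants of $\mathrm O(V_0)\times\mathrm O(V_{-1})$ in $W_{-n}$. Recall that a Schur module of $\mathrm{GL}_r$ has a non-zero $\mathrm O_r$-invariant exactly when all entries of its weight are even, and that the invariant is then unique up to scalar \cite[\S5.7]{GW}. By \eqref{eq:lowest}, the space above therefore has dimension $1$ if all $\mu_i$ are even, and $0$ otherwise. The same is true of $W^{K,\tau}=W^{\mathrm O(V)}$.

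(4) On $W^{K_2}$ the groups $K_0$ and $K_1$ act in the same way. Suppose that the kernel contains a non-trivial irreducible $K_0$-module $N$. Then $N$ is a $K$-submodule, so by (1) it embeds in $W_{-n}$. This forces $n$ to be odd. Then $1-n$ is even and negative, so $z_{1-n}=0$ for all $z\in N$. Therefore
\[ 0=(x''z)_{-n}=\tfrac12x^Dz_{-n}+x_{-1}z_{1-n}=\tfrac12x^Dz_{-n}. \]
So $K_0$ acts trivially on the image of $N$ in $W_{-n}$, a contradiction.

(5) There are four weights with $\mu_1=1$. We have $\fg=[1,1]\oplus[1,0]\oplus[0,1]$. Since $\CC^6=[1,0]\oplus[0,1]$ and $A=\Sym^2\CC^6/\CC$, the decomposition of $A$ is as stated. Up to determinants, the weights $(1,1,1,-3)$ and $(1,1,0,-2)$ give the duals of
\[ \Sym^4V=[2,2]\oplus[1,1]\oplus[0,0],\qquad (\Sym^3V\otimes V)/\Sym^4V=[2,1]\oplus[1,2]\oplus[1,1]\oplus[1,0]\oplus[0,1].\qedhere \]
\end{proof}

\subsection{The groups $\oH^0$ and $\oH^1$}
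Put $\mQ=F[2]$ and
\[ \mW=W(F\boxtimes F)\ \text{ on }S\times S,\qquad \mW'=\pi^*W(\mQ)\ \text{ on }Z. \]
Both bundles are $\iota$-equivariant, they agree on $U$, and $\oH^i(S^{[2]},W(\mQ))=\oH^i(Z,\mW')^\iota$. The decomposition of $W$ under $K$ writes $\mW$ as a sum of bundles $F_l\boxtimes F_{l'}$. The restriction $\mW|_D=W(F)$ is graded, and $\iota$ acts on it by $\tau$.

Trivialise $F$ on an open set $S_0\subset S$. Over $S_0\times S_0$ we have $F\boxtimes F=V\otimes\mO$, with $\iota$ acting through $\tau$. The anti-invariant functions on $Z$ generate the ideal of $E$. Hence over $S_0\times S_0$
\begin{equation}\label{eq:local}
\pi^*\mQ=(V_0\otimes\mO_Z)\oplus(V_{-1}\otimes\mO_Z(-E)),\qquad \mW'=\bigoplus_kW_k\otimes\mO_Z(kE).
\end{equation}
We treat the positive and the negative degrees in turn.

\begin{proposition}\label{prop:positive}
The natural map $\oH^1(S\times S,\sigma_*\mW')\to\oH^1(Z,\mW')$ is an isomorphism.
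\end{proposition}
\begin{proof}
By the Leray spectral sequence, we must show that every $\alpha\in\oH^1(Z,\mW')$ has zero image in $\oH^0(R^1\sigma_*\mW')$.

Let $j\colon U\to S\times S$ be the inclusion. Put $\mH=R^1j_*\mO_U$, the second local cohomology sheaf along $D$. If $t_1,t_2$ are local equations of $D$, then $\mH$ is spanned by the monomials $t_1^{-p}t_2^{-q}$ with $p,q\geq1$. The sheaf $\mH_k=R^1\sigma_*\mO_Z(kE)$ embeds in $\mH$ as the span of those with $p+q\leq k$. Thus $\mH_k=0$ for $k\leq1$. Since $K_S$ is trivial, we also have
\[ \mH_2=\mathcal Ext^2(\mO_D,\mO)\cong\mO_D,\qquad \mH_k/\mH_{k-1}\cong\Sym^{k-2}\Omega_S\quad(k\geq2). \]
By Lemma~\ref{lem:K3},
\begin{equation}\label{eq:H2D}
\oH^2_D(S\times S,\mW)=\oH^0(\mW\otimes\mH)=\oH^0(\mW\otimes\mH_2)=W^{K_0}.
\end{equation}
By \eqref{eq:local}, the sheaf $R^1\sigma_*\mW'$ embeds in $\mW\otimes\mH$, locally as $\bigoplus W_k\otimes\mH_k$. So the image of $\alpha$ is a vector $z\in W^{K_0}\cap W_{\geq2}$.

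On the other hand, $z$ is the boundary of $\alpha|_U$ in the exact sequence
\begin{equation}\label{eq:gysin}
\oH^1(U,\mW)\to\oH^2_D(S\times S,\mW)\xrightarrow{\ g\ }\oH^2(S\times S,\mW)\to\oH^2(U,\mW).
\end{equation}
Hence $g(z)=0$. Only the summands $F_l\boxtimes F_l$ of $\mW$ contribute to \eqref{eq:H2D}, each with a line. On such a summand, $g$ is the map $\Ext^2(\mO_D,F_l\boxtimes F_l)\to\Ext^2(\mO,F_l\boxtimes F_l)$. It is Serre dual to the restriction
\[ \oH^2(S\times S,F_l\boxtimes F_l)\longrightarrow\oH^2(S,F_l\otimes F_l)=\CC, \]
which is the Serre duality pairing on $\oH^*(S,F_l)$. By Lemma~\ref{lem:K3} this pairing is non-zero unless $l=1$. So $z$ lies in the $[1,1]$-isotypic component, and $z=0$ by Lemma~\ref{lem:linear}(2).
\end{proof}

By \eqref{eq:local} there is an $\iota$-equivariant exact sequence
\begin{equation}\label{eq:T}
0\to\sigma_*\mW'\to\mW\to\mT\to0,
\end{equation}
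where locally $\mT=\bigoplus_{k<0}W_k\otimes\mO/\mI^{-k}$. As quotients of $\mI^j\mW/\mI^{j+1}\mW=\Sym^j\Omega_S\otimes W(F)$, the graded pieces of $\mT$ are
\begin{equation}\label{eq:grT}
\mI^j\mT/\mI^{j+1}\mT=\Sym^j\Omega_S\otimes(W/W_{\geq-j})(F).
\end{equation}

\begin{proposition}\label{prop:H0}
The map $\oH^0(\mW)^\iota\to\oH^0(\mT)^\iota$ is an isomorphism.
\end{proposition}
\begin{proof}
The source is $W^{K,\tau}$, and the map is injective by Lemma~\ref{lem:linear}(1). By Lemma~\ref{lem:linear}(3) it is enough to embed the target in $L$.

By \eqref{eq:grT} and Lemma~\ref{lem:K3} we have $\oH^0(\mI\mT)=0$. So an invariant section of $\mT$ is determined by its image in $\mT/\mI\mT$. This image is a vector $z\in W_{<0}$ fixed by $K_0$ and $\tau$. View $z$ as a section of $\mW|_D$, and consider the sequence
\[ 0\to\Omega_S\otimes W(F)\to\mW/\mI^2\mW\to W(F)\to0. \]
Push it forward by the first projection. On a summand $F_l\boxtimes F_{l'}$ it becomes the first jet sequence of $F_{l'}$, tensored with $F_l$. Let $\mathrm{at}\in\oH^1(S,\Omega_S\otimes F_1)$ be the Atiyah class of $\PP(F)$. Up to sign, the connecting homomorphism therefore sends $z$ to the image of $\mathrm{at}$ under the $K_0$-map
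\[ R_1=\fsl_2\to W,\qquad x\mapsto x''z. \]
Since $z$ comes from a section of $\mT$, this class becomes zero in
\[ \oH^1(\mI\mT/\mI^2\mT)=\oH^1\bigl(S,\Omega_S\otimes(W/W_{\geq-1})(F)\bigr). \]
Now $\mathrm{at}\neq0$ because $c_2(F_1)\neq0$, and a non-zero $K_0$-map out of $R_1$ is split injective. Hence $x''z\in W_{\geq-1}$ for all $x$, that is, $z\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilb}, part (1) of $(*)$]
Propositions~\ref{prop:positive} and~\ref{prop:H0} and the sequence \eqref{eq:T} give $\oH^0(W(\mQ))=0$ and
\[ \oH^1(W(\mQ))=\ker\bigl(\oH^1(\mW)^\iota\to\oH^1(\mT)^\iota\bigr). \]
Let $p_1,p_2$ be the projections of $S\times S$. By the K\"unneth formula and Lemma~\ref{lem:K3}, there is an isomorphism
\[ \oH^1(S,W^{K_2}(F))\xrightarrow{\ \sim\ }\oH^1(\mW)^\iota,\qquad\alpha\mapsto p_1^*\alpha+\iota^*p_1^*\alpha. \]
Its composition with the map to $\oH^1(\mT/\mI\mT)$ is induced by the $K_0$-map
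\[ W^{K_2}\xrightarrow{\ 1+\tau\ }W\to W/W_{\geq0}. \]
This is twice the projection in Lemma~\ref{lem:linear}(4).

If $n\geq2$, that map is split injective on the sum of the non-trivial $K_0$-summands. The trivial summands do not contribute, since $\oH^1(\mO_S)=0$. Hence $\oH^1(W(\mQ))=0$.

If $n=1$, then $\mT=W_{-1}(F)$ is a sheaf on $D$ on which $\iota$ acts by $-1$. Hence $\oH^1(W(\mQ))=\oH^1(S,W^{K_2}(F))$. By Lemmas~\ref{lem:K3} and~\ref{lem:linear}(5) this vanishes for $W\not\cong A$. For $W=A$ it equals $\oH^1(S,F_2)$, which has dimension $20$.
\end{proof}

\subsection{The cup product}
We detect products by restricting them to the locus where $\iota$ acts freely, a device also used in \cite{Bot}.

\begin{proof}[Proof of Theorem~\ref{thm:hilb}, part (2) of $(*)$]
We have identified $H$ with $\oH^1(S,F_2)$. The class corresponding to $\alpha$ restricts on $U$ to $p_1^*\alpha+p_2^*\alpha$. The two terms take values in the summands $[2,0]$ and $[0,2]=\tau[2,0]$ of $A$.

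Restrict the square of this class to $U$, and project to the $K$-summand $[2,0]\otimes[0,2]=[2,2]$ of $\W^2A$. The result is the restriction of
\[ 2\,\alpha\otimes\alpha\in H\otimes H=\oH^2(S\times S,F_2\boxtimes F_2). \]
By \eqref{eq:gysin}, applied to $F_2\boxtimes F_2$, the kernel of the restriction to $U$ is a line. It is spanned by the tensor dual to the Serre pairing on $\oH^1(S,F_2)$. This pairing is skew-symmetric, because the invariant form on $R_2$ is symmetric. So the line meets $\Sym^2H$ trivially, and \eqref{eq:cup} is injective.
\end{proof}

\section{Deformation invariance}\label{sec:def}

Let $(X,\mQ)$ be admissible and let $\omega$ be a K\"ahler class for which $\mQ$ is stable. We recall two results of Verbitsky.

First, take the Hermite--Einstein connection on $\mQ$ for the hyperk\"ahler metric in the class $\omega$. The induced connection on $\PP(\mQ)$ has $\SU(2)$-invariant curvature \cite[Theorem~2.5 and \S11]{Ver}. Hence $\PP(\mQ)$ extends holomorphically over the twistor line of $\omega$.

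Second, the cohomology groups of the bundles $W(\mQ)$ on any two fibres of the twistor family are isomorphic, compatibly with cup products and with maps of representations \cite[Corollaries~8.1 and~8.2]{Ver}. To see the compatibility, choose a unit quaternion conjugating one complex structure to the other. It acts on forms by a multiplicative isometry, and it matches the two spaces of $(0,p)$-forms. By the Weitzenb\"ock formula, twice the Dolbeault Laplacian on these forms is $\nabla^*\nabla$ plus a fixed multiple of the action of the curvature of the bundle. Both terms commute with the quaternion, so it matches the harmonic projections.

\begin{proposition}\label{prop:def}
Let $(X_t,\mQ_t)$ be a holomorphic family of admissible pairs over a connected complex manifold. Then the numbers $h^i(X_t,W(\mQ_t))$ and the rank of \eqref{eq:cup} do not depend on $t$. In particular, if one member has property $(*)$, then all members do.
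\end{proposition}
\begin{proof}
It is enough to prove local constancy near a member $(X,\mQ)$. Since $\fg(\mQ)$ is acyclic, the forgetful map $\Def(X,\PP(\mQ))\to\Def(X)$ is an isomorphism. So we may work with the universal family of projective bundles over the smooth germ $\Def(X)$.

Stability is an open condition on the K\"ahler class \cite[\S5.1]{LT}. So $\mQ$ is stable for all $\omega$ in a non-empty open set $\mathcal C\subset\oH^{1,1}(X,\mathbb R)$. Each $\omega\in\mathcal C$ gives a germ of twistor line in $\Def(X)$. Its tangent direction is $\omega$, under the identification $\oH^1(T_X)\cong\oH^{1,1}(X,\CC)$.

We claim that a closed analytic germ $J\subset\Def(X)$ containing all these curves is the whole of $\Def(X)$. Indeed, suppose that a non-zero holomorphic function vanishes on $J$. Its lowest homogeneous term then vanishes on $\mathcal C$. This is impossible, since $\mathcal C$ is Zariski dense in $\oH^{1,1}(X,\CC)$.

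Apply the claim to the locus where $h^i$ of the bundle associated with $W$ is at least $h^i(X,W(\mQ))$. This locus is closed analytic by semicontinuity, and it contains the twistor curves by Verbitsky's results. So it is everything, and by semicontinuity again $h^i$ is constant near the origin.

The source and the target of \eqref{eq:cup} therefore form vector bundles on $\Def(X)$. Apply the claim to the locus where the rank of \eqref{eq:cup} is at most its value at the origin. It follows that the rank is constant near the origin too.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

To use Proposition~\ref{prop:def} on the family of all smooth cubics, we need stability for every member.

\begin{proposition}\label{prop:stable}
For every smooth cubic fourfold $Y$, the bundle $\mQ$ on its Fano variety of lines $X$ is slope stable with respect to $h$. Hence $(X,\mQ)$ is admissible.
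\end{proposition}
\begin{proof}
The universal line is a smooth fivefold and it maps onto $Y$. Its fibre over a general point $y$ is the curve $C\subset X$ of lines through $y$. This curve is a smooth complete intersection of type $(2,3)$ in $\PP(T_yY)=\PP^3$. So it is a canonical curve of genus $4$, and $h\cdot C=6$. A subset of codimension $2$ in $X$ has preimage of dimension at most $3$ in the universal line, so a general $C$ avoids it.

For a very general cubic, $\oH^{3,3}(X,\QQ)$ is spanned by $h^3$. By deformation, $[C]$ is proportional to $h^3$ for every smooth cubic. The Fujiki relation and $h\cdot C=q(h)$ then give $\eta\cdot C=q(\eta,h)$ for all $\eta\in\oH^2(X,\ZZ)$. Thus slopes can be computed on $C$, and every line bundle on $X$ has even degree on $C$.

Choosing a complement to the tangent hyperplane at $y$, we get
\[ \mQ|_C\cong\mO_C\oplus N,\qquad N=T_{\PP^3}(-1)|_C. \]
The bundle $N$ has rank $3$ and degree $6$. It is stable by the theorem of Paranjape and Ramanan \cite{PR}, since $C$ is canonically embedded and not hyperelliptic.

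Let $\mathcal G\subset\mQ$ be a saturated subsheaf of rank $k\in\{1,2,3\}$. It is a subbundle along a general $C$, and we must show that $d=\deg\mathcal G|_C$ is less than $3k/2$. We have $d\leq\deg(\mathcal G|_C\cap N)$. So $d\leq1,3,6$ for $k=1,2,3$ respectively. Since $d$ is even, the only case left is $k=3$ and $d=6$.

In that case the line bundle $(\mQ/\mathcal G)^{\vee\vee}$ has degree zero. It has a non-zero section because $\mQ$ is globally generated, so it is trivial. We get a non-zero map $\mQ\to\mO_X$, that is, a non-zero linear form on $V_6$ vanishing on all lines of $Y$. This is absurd, since the lines cover $Y$. Admissibility now follows from Lemma~\ref{lem:bott}.
\end{proof}

Next we identify $\mQ$ for a Pfaffian cubic. We recall the construction of Beauville and Donagi \cite[Proposition~5 and proof of Proposition~6]{BD}. Let $V_6\subset\W^2(\CC^6)^\vee$ be a very general space of skew forms. The degenerate forms in $\PP(V_6)$ make up a smooth cubic $Y$. The planes that are isotropic for all forms in $V_6$ make up a K3 surface $S\subset\Gr(2,6)$, with Picard group generated by a class $f$ of degree $14$. There is an isomorphism $S^{[2]}\cong X$, which sends a general pair $\{P,P'\}$ to the pencil of forms in $V_6$ vanishing on $P+P'$. Under it $h=2f-5\delta$, where $\pi^*\delta=E$.

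Let $F$ be the dual of the tautological subbundle on $S$. It has $c_1(F)=f$ and $c_2(F)=5$, so $\chi(F,F)=2$. It is globally generated with $c_2\neq0$, hence $F(-f)=F^\vee$ has no sections. So $F$ is slope stable.

\begin{proposition}\label{prop:pfaff}
Under the isomorphism $X\cong S^{[2]}$ we have $\mQ\cong F[2]\otimes\mO(-\delta)$.
\end{proposition}
\begin{proof}
Restricting a form in $V_6$ to $P\times P'$ gives a section of $F\boxtimes F$. This section is $\iota$-anti-invariant and vanishes on $D$. On $Z$ it is therefore locally the product of an anti-invariant equation of $E$ and an invariant section of $\sigma^*(F\boxtimes F)$. So we get a map $V_6\otimes\mO_X\to F[2]\otimes\mO(-\delta)$.

At a general point its kernel is the fibre of $\mU$. Hence it induces a generically injective map $\mQ\to F[2]\otimes\mO(-\delta)$. By \eqref{eq:local} we have $c_1(F[2])=2f-\delta$, so both bundles have first Chern class $2f-5\delta$. The determinant is then a non-zero section of the trivial line bundle, and the map is an isomorphism.
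\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Theorem~\ref{thm:hilb} and Proposition~\ref{prop:pfaff}, property $(*)$ holds for one smooth cubic. The space of smooth cubics is connected, so by Propositions~\ref{prop:def} and~\ref{prop:stable} it holds for all of them.

Now \eqref{eq:ext} gives
\[ \Hom(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)=\CC\qquad\text{and}\qquad\Ext^1(\Sigma_\lambda\mQ,\Sigma_\lambda\mQ)=H\otimes M. \]
Lemmas~\ref{lem:M} and~\ref{lem:bott} identify $H\otimes M$. The Hermite--Einstein connection on $\mQ$ induces one on $\Sigma_\lambda\mQ$. So this bundle is polystable, and being simple it is stable. The dimension of $\Ext^2$ follows from Serre duality and Lemma~\ref{lem:chi}.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

In this section $(X,\mQ)$ is any admissible pair with property $(*)$. As above, $\Sigma_\lambda\mQ$ is stable. It is modular, since its discriminant is a multiple of $\Delta(\mQ)$ \cite{DFO}. The DG Lie algebra controlling the deformations of such a bundle is formal \cite[Theorem~4.8]{MO}; see also \cite[Theorem~6.2]{Ver}. Hence $\Def(\Sigma_\lambda\mQ)$ is the germ at the origin of the subscheme of $\Ext^1=H\otimes M$ defined by the equation $[\alpha,\alpha]=0$.

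\subsection{The obstruction map}
For $\varphi,\psi\in M$ consider the $G$-map
\[ \Phi_{\varphi,\psi}\colon A\otimes A\to\End V_\lambda,\qquad s\otimes s'\mapsto[\varphi(s),\psi(s')]. \]
Let $\Pi$ be the set of the nine weights $\eps_i\pm\eps_j$ (for $0<i<j$) and $2\eps_i$ (for $i>0$). If $\nu\in\Pi$, then $\lambda+\nu$ is not a weight of $V_\lambda$, so $\varphi(s_\nu)v=0$. Define symmetric bilinear forms on $M$ by
\[ N_\nu(\varphi,\psi)=\bigl(\varphi(s_{-\nu})v,\ \psi(s_{-\nu})v\bigr),\qquad\nu\in\Pi. \]
We regard the $N_\nu$, and also $u^2$, $w^2$ and $(u\pm w)^2$, as linear forms on $\Sym^2M$.

\begin{lemma}\label{lem:Phi}
The map $\Phi_{\varphi,\psi}$ vanishes on $\Sym^2A$ and is symmetric in $\varphi$ and $\psi$. So it defines a linear map
\[ \Sym^2M\to\Hom_G(B,\End V_\lambda). \]
An element $\xi$ lies in the kernel $\mathcal K$ of this map if and only if $\nu\mapsto N_\nu(\xi)$ is the restriction to $\Pi$ of a linear function.
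\end{lemma}
\begin{proof}
Let $\dagger$ denote the adjoint in $\End V_\lambda$. The map $s\mapsto\varphi(s^t)^\dagger$ lies in $M$ and has the same image as $\varphi$ under \eqref{eq:PRV}. Hence $\varphi(s^t)=\varphi(s)^\dagger$.

It follows that the functional $(v,\Phi_{\varphi,\psi}(\cdot)v)$ on $(A\otimes A)^\ft$ takes the following values. It is $0$ on $A^\ft\otimes A^\ft$, it is $N_\nu(\varphi,\psi)$ on $s_\nu\otimes s_{-\nu}$, and it is $-N_\nu(\varphi,\psi)$ on $s_{-\nu}\otimes s_\nu$. The injectivity of \eqref{eq:PRV} gives the first assertion.

For the same reason, $\xi\in\mathcal K$ exactly when the corresponding functional on $(\W^2A)^\ft$ vanishes on $B^\ft$. This means that it factors through the bracket $(\W^2A)^\ft\to\ft$. The bracket kills $\W^2A^\ft$ and sends $s_\nu\wedge s_{-\nu}$ to the dual of $\nu$. The last assertion follows.
\end{proof}

\begin{proposition}\label{prop:ideal}
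The Kuranishi space $\Def(\Sigma_\lambda\mQ)$ is defined in $H\otimes M$ by the space of quadrics
\[ \Sym^2H^\vee\otimes\mathcal K^\perp\subset\Sym^2H^\vee\otimes\Sym^2M^\vee\subset\Sym^2(H\otimes M)^\vee. \]
\end{proposition}
\begin{proof}
For $\alpha=\sum_i\alpha_i\otimes\varphi_i$ we have $[\alpha,\alpha]=\sum_{i,j}\Phi_{\varphi_i,\varphi_j}(\alpha_i\cup\alpha_j)$. Since $\fg(\mQ)$ is acyclic, the target of \eqref{eq:cup} is $\oH^2(B(\mQ))$. By Lemma~\ref{lem:Phi}, the class $[\alpha,\alpha]$ is therefore the image of $\alpha^2$ under
\[ \Sym^2(H\otimes M)\to\Sym^2H\otimes\Sym^2M\to\oH^2(B(\mQ))\otimes\Hom_G(B,\End V_\lambda). \]
The last space is a summand of $\Ext^2$ by \eqref{eq:ext}. The second arrow is the tensor product of the injective map \eqref{eq:cup} and a map with kernel $\mathcal K$.
\end{proof}

\subsection{The kernel $\mathcal K$}
We compute the forms $N_\nu$ with the Casimir operator, as in the proof of Freudenthal's formula. Put $\theta=\beta+\gamma+\gamma'=\eps_1+\eps_2$. Then $2\eps_1=\beta+\theta$, $2\eps_2=\gamma+\gamma'$ and $2\eps_3=\gamma'-\gamma$.

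\begin{lemma}\label{lem:rec}
We have $N_{\gamma'-\gamma}=0$, and
\begin{align*}
bN_\beta&=u^2,\qquad aN_\gamma=cN_{\gamma'}=w^2,\\
(a+b+1)N_{\beta+\gamma}&=(u+w)^2+N_\beta+N_\gamma,\\
(b+c+1)N_{\beta+\gamma'}&=(u+w)^2+N_\beta+N_{\gamma'},\\
(a+c)N_{\gamma+\gamma'}&=2N_\gamma+2N_{\gamma'},\\
(a+b+c+2)N_\theta&=u^2+N_\gamma+N_{\gamma'}+N_{\beta+\gamma}+N_{\beta+\gamma'}+2N_{\gamma+\gamma'},\\
(a+2b+c+2)N_{\beta+\theta}&=2\,(N_\beta+N_{\beta+\gamma}+N_{\beta+\gamma'}+N_\theta).
\end{align*}
Moreover $N_\gamma=0$ if $a=0$, and $N_{\gamma'}=0$ if $c=0$.
\end{lemma}
\begin{proof}
Put $z_\nu=\varphi(s_{-\nu})v$, a vector of weight $\lambda-\nu$. It vanishes if $\lambda-\nu$ is not a weight of $V_\lambda$. This gives the first and the last assertions.

Let $\rho$ be half the sum of the positive roots. The Casimir operator gives
\[ \Bigl((\lambda+\rho,\nu)-\tfrac12(\nu,\nu)\Bigr)(z_\nu,z_\nu)=\sum_{\alpha>0}(e_\alpha z_\nu,e_\alpha z_\nu),\qquad e_\alpha z_\nu=\varphi([e_\alpha,s_{-\nu}])v. \]
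If $\alpha=\nu=\eps_i\pm\eps_j$, then $e_\alpha z_\nu=(x_i-x_j)v$ by \eqref{eq:xe}. If $\alpha\neq\nu$, then $e_\alpha z_\nu=0$ unless $\nu-\alpha\in\Pi$. In that case, multiplying the matrices shows that $e_\alpha z_\nu=\pm z_{\nu-\alpha}$ when $\nu$ and $\nu-\alpha$ are both roots, and $e_\alpha z_\nu=\pm\sqrt2\,z_{\nu-\alpha}$ otherwise. Listing the roots $\alpha$ for each $\nu$ gives the equations.
\end{proof}

\begin{proposition}\label{prop:K}
If $(a,b,c)=(0,1,0)$ or $(1,0,1)$, then $\mathcal K=\Sym^2M$. If $(a,b,c)=(1,1,1)$, then $\mathcal K^\perp$ is spanned by $(u+w)^2$ and $(u-w)^2$. In all other cases $\mathcal K=0$.
\end{proposition}
\begin{proof}
In the first two cases $V_\lambda$ is $\CC^6$ or $\W^2\CC^6$. The action of $\fg$ then extends to $\fsl_6$, and $M$ is spanned by the restriction $\varphi$ of this action to $A$. So $\Phi_{\varphi,\varphi}$ factors through the bracket, and it vanishes on $B$.

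In general, let $\xi\in\mathcal K$ and evaluate all forms on $\xi$. Then $N_\nu$ is linear in $\nu$. Put $r=N_\beta$ and $p=N_\gamma$. Since $N_{\gamma'-\gamma}=0$, we also have $N_{\gamma'}=p$. In particular $p=0$ if $ac=0$. The equations of Lemma~\ref{lem:rec} give
\begin{gather}
u^2=br,\qquad w^2=ap,\qquad(u+w)^2=(a+b)(r+p),\label{eq:squares}\\
(a+c-2)p=0,\qquad(a+c)r+2(a+b+c-2)p=0,\qquad(a+2b+c-2)(r+p)=0.\label{eq:rp}
\end{gather}
There are three possibilities.
\begin{itemize}
\item If $p\neq0$, then $a=c=1$. So \eqref{eq:rp} reads $r=-bp$ and $b(r+p)=0$, and hence $b\in\{0,1\}$.
\item If $p=0$ and $r\neq0$, then \eqref{eq:rp} gives $a=c=0$ and $b=1$.
\item If $p=r=0$, then $u^2$, $w^2$ and $(u+w)^2$ vanish on $\xi$ by \eqref{eq:squares}. These forms span $\Sym^2M^\vee$, so $\xi=0$.
\end{itemize}
Thus $\mathcal K=0$ outside the three listed cases.

Finally let $(a,b,c)=(1,1,1)$. If $\xi\in\mathcal K$, then $r+p=0$. By \eqref{eq:squares} both $(u+w)^2$ and $u^2+w^2$ vanish on $\xi$, and hence so does $(u-w)^2$. Conversely, suppose that $(u\pm w)^2$ vanish on $\xi$, and put $r=u^2=-w^2$. Lemma~\ref{lem:rec} gives
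\[ N_\beta=r,\qquad N_\gamma=N_{\gamma'}=N_\theta=-r,\qquad N_{\gamma+\gamma'}=-2r,\qquad N_{\beta+\gamma}=N_{\beta+\gamma'}=N_{\beta+\theta}=N_{\gamma'-\gamma}=0. \]
This is a linear function of $\nu$, so $\xi\in\mathcal K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $m(\lambda)=0$, then $\Ext^1=0$. Otherwise we combine Propositions~\ref{prop:ideal} and~\ref{prop:K}.

For $\lambda=(1,1,0,0)$ and $\lambda=(2,1,1,0)$ there are no equations, which gives (2). For the other $\lambda$ with $m(\lambda)=1$, all quadrics on $H$ occur as equations, which gives (3).

Let $m(\lambda)=2$. Use the basis $u+w$, $u-w$ of $M^\vee$ to write $H\otimes M=H\oplus H$, with coordinates $x_i$ and $z_i$. For $\lambda=(3,2,1,0)$ the equations are $x_ix_j=z_iz_j=0$. They define $T\times T$, of length $21^2=441$. For the other $\lambda$ we must add $x_iz_j+x_jz_i=0$, and we get $T'$. All cubic monomials vanish on $T'$, so its length is $1+40+\binom{20}2=231$.
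\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

Apart from the identification $H\cong\W^3V_6^\vee$, the conclusions of Theorems~\ref{thmA} and~\ref{thmB} were deduced only from admissibility and property $(*)$.

By \cite[Theorem~1.4]{OG22} with $r_0=2$, for a general $(X,h)$ the bundle $\mQ$ exists, is unique, and has $\fg(\mQ)$ acyclic. After a dominant base change, these admissible pairs form a family over a smooth connected variety dominating the moduli space. By Proposition~\ref{prop:def} it suffices to prove $(*)$ for one member.

O'Grady constructs $\mQ$ by deforming one of two bundles $F[2]^\pm$ on a Hilbert square, where $F$ is slope stable of rank $2$ and $\chi(F,F)=2$ \cite[\S\S5--7]{OG22}. Here $F[2]^+=F[2]$, and $F[2]^-$ is defined in the same way using anti-invariants. The local description \eqref{eq:local} shows that $F[2]^-$ is a twist of the dual of $F^\vee[2]$. Property $(*)$ is unchanged by twists and duals, so both bundles have it by Theorem~\ref{thm:hilb}.

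We thus have a family $(X_t,\mQ_t)$ over a polydisc whose central fibre has property $(*)$, and whose fibres over a non-empty open set are among the pairs above. Choose $t$ in this open set, outside a countable union of proper analytic subsets.

By semicontinuity, all the vanishings in $(*)$ hold at $t$, and $h^1(A(\mQ_t))\leq20$. Since $A$ is self-dual, Serre duality and Lemmas~\ref{lem:bott} and~\ref{lem:chi} give
\[ h^2(A(\mQ_t))-2h^1(A(\mQ_t))=-39. \]
Hence $h^1(A(\mQ_t))=20$, and the same argument applies near the centre. Also, on the central fibre the bundle associated with $\W^2A$ has cohomology only in degree $2$, by $(*)$ and Serre duality. So outside a proper analytic subset not containing the centre, \eqref{eq:cup} is a map of vector bundles. It is injective at the centre, and hence at $t$. Therefore $(X_t,\mQ_t)$ has property $(*)$.

For $e=22$, the bundle $\mQ$ is the quotient bundle on a general Debarre--Voisin fourfold \cite[Remark~1.5]{OG22}. This completes the proof.\qed

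\begin{remark}
The resulting dimensions agree with those tabulated in \cite{FT}, except for $\Ext^2$ when $\lambda=(2,0,0,0)$ or $(3,1,0,0)$. There our formula gives $190$ and $23771$. These are also the values in \cite[Theorem~C]{FO}.
\end{remark}

\end{document}
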